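\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\rep}{\textsc{ReplaceBoundary}}

\title{A Short Proof That Randomized Incremental\\ Delaunay Triangulation Is Parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we simplify the proof of a theorem of Blelloch, Gu, Shun,
and Sun: incremental Delaunay triangulation of $n$ randomly ordered
points in $d$ dimensions has dependence depth $O(d\log n)$ with high
probability, and so runs in parallel with optimal expected work and
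$O(d\log n\log^* n)$ depth.

Earlier proofs trace a dependence path backwards, argue that the events
along it are independent, apply a Chernoff bound, and count the possible
paths. We replace these four steps by a short induction on the number of
points. The same induction proves the general theorem for Type~1
algorithms, with the same threshold and a smaller failure probability.
\end{abstract}

\section{Introduction}

Inserting the input in random order is a standard way to build a
geometric structure~\cite{CS89,Seidel93}. Blelloch, Gu, Shun, and
Sun~\cite{BGSS} (BGSS) discovered that many algorithms of this kind have
only short chains of dependences, and can therefore run in a few parallel
rounds. Their main result concerns Delaunay triangulation. Each new
triangle is computed from two older ones, and they show that the
resulting graph has depth $O(d\log n)$ with high probability. This gave
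the first incremental algorithm for the problem that is both work-optimal
and of polylogarithmic depth.

BGSS derive the depth bound from a general theorem on what they call
Type~1 algorithms. They undo the insertions one at a time while following
a single dependence path, argue that the events that extend the path are
independent, and apply a Chernoff bound to its length. They then take a
union bound over the end of the path and over all the branches it could
take. The argument needs care, since the path, its length, and the
available branches all depend on the random order. Their later paper on
convex hulls~\cite{BGSShull} has the simplest proof that we know of. It
uses the cleaner language of configuration spaces and follows the same
plan. In related work, Gudmundsson and Seybold~\cite{GS21} study the depth
of history graphs through a union bound over index sequences, and
Sen~\cite{Sen18} derives tail bounds on the work from martingale
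inequalities.

In this paper we show that there is no need to follow or count paths. Fix
a triangle $t$, let $h(t)$ be its level in the dependence graph, and look
only at the last point inserted. If that point is not a corner of $t$, it
has no effect on $h(t)$. If it is a corner, which has probability at most
$(d+1)/n$, then $2^{h(t)}\le 2\,(2^{h(t_1)}+2^{h(t_2)})$ for two triangles
$t_1,t_2$ that do not depend on the order of the other points. So the
largest possible value $w_n$ of $\Ex[2^{h(t)}]$ on $n$ points satisfies
\[
  w_n\le\Bigl(1+\frac{3(d+1)}{n}\Bigr)\,w_{n-1},\qquad w_0=1 .
\]
Hence $w_n=n^{O(d)}$. There are $n^{O(d)}$ possible triangles, and Markov's
inequality gives the depth bound.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
Algorithm & Range of $\sigma$ & BGSS~\cite{BGSS} & This paper\\
\midrule
Type 1, tail count $cn^b$ (Section~\ref{sec:dep})
 & $\sigma\ge ke^2$ & $c\,n^{b-\sigma}$ & $c\,n^{b-\sigma-1}$\\
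Delaunay triangulation (Section~\ref{sec:dt})
 & $\sigma\ge 2(d+1)e^2$ & $d\,n^{(d+1)/2-\sigma}$ & $n^{-\sigma}$\\
\bottomrule
\end{tabular}
\caption{Upper bounds on the probability that the dependence depth is at
least $\sigma H_n$.}
\label{tab:bounds}
\end{table}

The two ingredients are classical. Exponentiating a height, so that a
maximum can be replaced by a sum, is the textbook analysis of random
binary search trees~\cite[Section 12.4]{CLRS}. That analysis conditions
on the \emph{first} key, which splits the input into two separate
problems; a Delaunay triangulation has no such split. Conditioning on the
\emph{last} element is backwards analysis~\cite{Seidel93}, and it has been
combined with exponential moments to bound additive costs such as
space~\cite{CMS93,MSW93}. What we add is the observation that, applied to
one fixed triangle at a time, this combination handles all dependence
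paths at once.

\medskip
The paper makes the following contributions.
\begin{enumerate}
\item We prove the Type~1 theorem of BGSS by a single induction
(Section~\ref{sec:dep}). It uses only linearity of expectation and
Markov's inequality, and slightly improves their probability bounds
(Table~\ref{tab:bounds}). On binary search trees it gives the exact
leading constant (Section~\ref{sec:sort}).
\item We deduce their theorems on Delaunay triangulation: the dependence
depth (Theorem~\ref{thm:depth}), and the work and depth of the parallel
algorithm (Theorem~\ref{thm:main}). The algorithm is theirs, but no lemma
of~\cite{BGSS,BGSShull} is assumed. We cite only textbook facts about
Delaunay triangulations and standard PRAM primitives
(Facts~\ref{fact:dt} and~\ref{fact:pram}).
\end{enumerate}
We do not revisit the separate results of BGSS on Type~2 and Type~3
algorithms, or their constant for the number of in-circle tests in the
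plane.

\subsubsection*{Preliminaries}
Work and depth are measured on the arbitrary-write CRCW PRAM. Following
BGSS, a bound $O(f(n))$ holds \emph{with high probability} (whp) if, for
each $\kappa\ge1$, the bound $O(\kappa f(n))$ fails with probability at
most $n^{-\kappa}$. An operation on $O(d)$ points, such as an in-circle
test, has unit cost, and the constants in work bounds may depend on $d$.
A random order is a uniformly random permutation. We write
$H_n=\sum_{i=1}^n 1/i$, so $H_0=0$ and $e^{H_n}>n$.

\section{Iteration Dependences}
\label{sec:dep}

An incremental algorithm inserts one element on each iteration. An
iteration runs some \emph{tasks} (sub-iterations), and each task depends
on some tasks of earlier iterations, its \emph{predecessors}. Tasks have
names from a fixed set, and no task is run twice. The tasks and
dependences of the first $i$ iterations are determined by the sequence of
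the first $i$ elements.

The \emph{level} $h(x)$ of a task $x$ is the number of tasks on the
longest dependence path ending at $x$. We set $h(x)=0$ if $x$ is never
run, so that $h(x)$ is defined for every order. The \emph{dependence
depth} is $D=\max_x h(x)$. A \emph{tail} is a task that is run and is not
a predecessor of any task, and the \emph{tail count} is the number of
tasks that are a tail in at least one order of the input.

The two parameters in the next definition play the roles of the degree
and the support size in~\cite{BGSShull}.

\begin{definition}
\label{def:bounded}
For integers $g,k\ge1$, an algorithm has \emph{$(g,k)$-bounded
dependences} if every task $x$ satisfies the following.
\begin{enumerate}
\item[(a)] It has a fixed set of at most $g$ \emph{defining elements}, and
can be run only on the iteration that completes the insertion of this set.
\item[(b)] For every set $S$ of elements and every $v\in S$ there are
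tasks $y_1,\dots,y_k$, not necessarily distinct, with this property: in
every order of $S$ whose last iteration inserts $v$ and runs $x$, the
predecessors of $x$ are among $y_1,\dots,y_k$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:moment}
Run an algorithm with $(g,k)$-bounded dependences on $n$ elements in
random order. For every task $x$ and every $z\ge1$,
\begin{equation}
\label{eq:moment}
  \Ex\bigl[z^{h(x)}\bigr]\le e^{g(kz-1)H_n}.
\end{equation}
Consequently, if the tail count is at most $N$ and $\sigma\ge gke^2$, then
\begin{equation}
\label{eq:tail}
  \Pr(D\ge\sigma H_n)\le N e^{-(\sigma+g)H_n}.
\end{equation}
\end{theorem}

\begin{proof}
Write $w_n$ for the right side of~\eqref{eq:moment}. We use induction on
$n$, for all input sets and all tasks together. For $n=0$ both sides
are~$1$. For $n\ge1$, condition on the last element $v$. The other $n-1$
elements are in random order, so their levels $h'$, taken just before the
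last iteration, satisfy $\Ex[z^{h'(y)}\mid v]\le w_{n-1}$ for every task
$y$.

If $v$ is not a defining element of $x$, then $h(x)=h'(x)$. If it is, then
$x$ is run on the last iteration or not at all, and so
\[
  z^{h(x)}\le z^{1+\max_j h'(y_j)}\le z\sum_{j=1}^k z^{h'(y_j)},
\]
where the $y_j$ are fixed once $v$ is. The second case has some
probability $p\le g/n$. Therefore
\[
  \Ex\bigl[z^{h(x)}\bigr]\le(1-p)\,w_{n-1}+p\,kz\,w_{n-1}
  \le\Bigl(1+\frac{g(kz-1)}{n}\Bigr)w_{n-1}\le w_n .
\]
For~\eqref{eq:tail}, note that a task of maximum level is a tail. Applying
Markov's inequality with $z=e^2$ to each possible tail gives
$\Pr(D\ge\sigma H_n)\le Ne^{(gke^2-g-2\sigma)H_n}\le Ne^{-(\sigma+g)H_n}$.
\end{proof}

The levels of $y_1,\dots,y_k$ may be correlated in any way, since the proof
only takes the expectation of a sum.

\subsection{Type 1 Algorithms}

In the terminology of BGSS, an algorithm has \emph{$k$-bounded (nested)
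dependences} if the following holds for every input set. The element $v$
inserted last, or in the nested case each pair $(v,s)$ of that element and
one of its sub-iterations, has at most $k$ possible predecessors over all
orders of the earlier elements. Take the elements, or the pairs, as the
tasks, with $v$ as the only defining element. This is
Definition~\ref{def:bounded} with $g=1$, so~\eqref{eq:tail} gives their
theorem with a factor of $n$ to spare.

\begin{corollary}
If a randomized incremental algorithm on $n$ elements has $k$-bounded
(nested) dependences and tail count at most $cn^b$, then
$\Pr(D\ge\sigma H_n)<c\,n^{b-\sigma-1}$ for all $\sigma\ge ke^2$.
\end{corollary}

\section{Comparison Sorting (Type 1)}
\label{sec:sort}

As a first example, which is not needed later, insert $n$ distinct keys
into a binary search tree without rebalancing. The tasks are the gaps
between consecutive keys. Inserting $v$ into the gap $(a,b)$ runs the tasks
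$(a,v)$ and $(v,b)$, and both depend on $(a,b)$. The initial gap
$(-\infty,\infty)$ has level $0$. Then $D$ is the height of the tree,
counted in nodes.

\begin{lemma}
For a random order and any $z\ge 1$, the height satisfies
$\Ex[z^D]\le(n+1)\,e^{2(z-1)H_n}$.
\end{lemma}

\begin{proof}
A gap is defined by its finite endpoints, and the gap split by the last
key does not depend on the order of the other keys. The dependences are
thus $(2,1)$-bounded. The tails are the $n+1$ final gaps, and we
sum~\eqref{eq:moment} over them.
\end{proof}

By Jensen's inequality, $\Ex[D]\le\frac{2z-1}{\ln z}\ln n+O(1)$ for each
fixed $z>1$. The best choice of $z$ gives the coefficient $4.311\ldots$,
which Devroye~\cite{Devroye86} showed to be the true one.

\section{Delaunay Triangulation (Type 1)}
\label{sec:dt}

We use the vocabulary of BGSS. A \emph{triangle} is a $d$-simplex, a
\emph{face} is a $(d-1)$-simplex, and a point \emph{encroaches} on a
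triangle if it lies strictly inside its circumsphere. The input
$V\subset\mathbb{R}^d$ lies in the interior of a bounding triangle $t_b$,
which is chosen independently of the order and has corner set $B$. We
assume that $V\cup B$ is in general position.

For $S\subseteq V$, let $\DT(S)$ consist of the triangles with corners in
$S\cup B$ on which no point of $S\cup B$ encroaches. It depends only on the
set $S$. When $t_b$ is large enough, discarding the triangles of $\DT(V)$
that touch $B$ leaves the Delaunay triangulation of $V$ alone. Let $E(t)$
be the set of points of $V$ that encroach on $t$. We treat the outside of
$t_b$ as a dummy triangle $t_\infty$ with $E(t_\infty)=\varnothing$.

\begin{fact}[\cite{Bowyer81,Watson81}; the size bound follows from~\cite{McMullen70}]
\label{fact:dt}
$\DT(S)$ triangulates $t_b$, so each of its faces has one triangle on each
side, counting $t_\infty$. For $v\in V\setminus S$, one obtains
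$\DT(S\cup\{v\})$ from $\DT(S)$ by deleting the triangles that $v$
encroaches on, and adding the triangle $(f,v)$ for each face $f$ such that
$v$ encroaches on exactly one of the two triangles at $f$. For fixed $d$
and nonempty $S$, $|\DT(S)|=O(|S|^{\lceil d/2\rceil})$.
\end{fact}

The sequential algorithm is the BGSS variant of an algorithm of Boissonnat
and Teillaud~\cite{BT93}. It inserts $v_1,\dots,v_n$ by the rule in
Fact~\ref{fact:dt}. If $t$ and $t_o$ are the triangles at $f$, and $v$
encroaches on $t$ but not on $t_o$, it calls $\rep(t_o,f,t,v)$. This call
creates $t'=(f,v)$ and finds $E(t')$ by testing the points of
$E(t)\cup E(t_o)$. The following observation from~\cite{BT93} shows that
no point is missed.

\begin{lemma}
In every call, $E(t')\subseteq E(t)\cup E(t_o)$.
\end{lemma}

\begin{proof}
For a triangle $s$, let $P_s(u)$ be the unique function of the form
$\|u\|^2+(\text{affine in }u)$ that vanishes at the corners of $s$. Then
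$u$ encroaches on $s$ exactly when $P_s(u)<0$. Since
$P_t(v)<0\le P_{t_o}(v)$, some convex combination of $P_t$ and $P_{t_o}$
vanishes at $v$. It also vanishes at the corners of $f$, so it equals
$P_{t'}$. Hence $P_{t'}$ is negative only where $P_t$ or $P_{t_o}$ is. In
the case $t_o=t_\infty$, the affine function $P_{t'}-P_t$ is zero on the
face $f$ of $t_b$ and positive at $v$, and is therefore positive on all
of $V$.
\end{proof}

\subsection*{Dependence Depth and the Parallel Algorithm}

The tasks are the triangles with corners in $V\cup B$, other than $t_b$,
and a task is run when its triangle is created. The triangle $t'$ depends
on $t$ and $t_o$. Since $t_b$ and $t_\infty$ are present from the start,
they have level $0$, and in every call
\begin{equation}
\label{eq:level}
  h(t')=1+\max\{h(t),h(t_o)\}.
\end{equation}

\begin{theorem}
\label{thm:depth}
For $n$ points of $\mathbb{R}^d$ in random order and all
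$\sigma\ge2(d+1)e^2$,
\[
  \Pr(D\ge\sigma H_n)<n^{-\sigma}.
\]
In particular $D=O(d\log n)$ whp and in expectation, with absolute
constants.
\end{theorem}

\begin{proof}
A triangle can be created only when its last corner is inserted. If $v$ is
the last point of a set $S$ and creates $(f,v)$, then the predecessors are
the two triangles at $f$ in $\DT(S\setminus\{v\})$, whatever the order of
$S\setminus\{v\}$. So the dependences are $(d+1,2)$-bounded. The number of
tasks, and hence the tail count, is at most
\[
  \binom{n+d+1}{d+1}=\prod_{i=1}^n\Bigl(1+\frac{d+1}{i}\Bigr)
  \le e^{(d+1)H_n}.
\]
Now~\eqref{eq:tail} bounds the probability by $e^{-\sigma H_n}<n^{-\sigma}$.
\end{proof}

BGSS count tails through the size of the final triangulation. Counting all
triangles needs no geometry, and it also covers the tails that are deleted
before any call uses them.

Algorithm~\ref{alg:par} is the parallel algorithm of BGSS, with the table
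of faces made explicit. Each face has two \emph{slots}, one for the
triangle on each side. Points are compared by their position in the order,
and $\min\varnothing=\infty$. A pair of triangles $t,t_o$ is \emph{active}
if $\min E(t)\ne\min E(t_o)$. A face is active if both of its slots are
filled and they hold an active pair. A \emph{round} is one pass through
the while loop.

\begin{algorithm}[t]
\caption{Parallel incremental Delaunay triangulation~\cite{BGSS}}
\label{alg:par}
\DontPrintSemicolon
\SetKwFor{ParForEach}{parallel foreach}{do}{end}
\KwIn{The points $v_1,\dots,v_n$ of $V$, in random order.}
\KwOut{$\DT(V)$.}
$E(t_b)\gets V$, and store $t_b$ and $t_\infty$ in the slots of each face of $t_b$\;
\While{some face is active}{
  \ParForEach{active face $f$}{
    let $t,t_o$ be its triangles, with $\min E(t)<\min E(t_o)$\;
    $t'\gets\rep(t_o,f,t,\min E(t))$\;
    at each face of $t'$, write $t'$ into the slot on its side\;
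  }
}
\Return{the created triangles $t$ with $E(t)=\varnothing$}
\end{algorithm}

\begin{lemma}
\label{lem:rounds}
Algorithm~\ref{alg:par} makes the same calls as the sequential algorithm,
once each, and creates each triangle $t'$ on round $h(t')$. It therefore
returns $\DT(V)$ after $D$ rounds.
\end{lemma}

\begin{proof}
Follow one face $f$ through the sequential run. It appears, with a pair of
triangles, at the start or when its last corner is inserted. A pair stays
at $f$ until the earliest point that encroaches on either triangle is
inserted. If that point encroaches on only one of them, that is, if the
pair is active, then the call in Algorithm~\ref{alg:par} is made, and the
new triangle takes the place of the encroached one. Otherwise $f$
disappears for good, or there is no such point and the pair stays forever.
So $f$ holds a sequence of pairs $p_0,\dots,p_m$, of which exactly
$p_0,\dots,p_{m-1}$ are active. Let $a$ be the larger of the two levels in
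$p_0$. By~\eqref{eq:level}, the call on $p_j$ creates a triangle of level
$a+j+1$.

Suppose inductively that the first $r\ge0$ rounds created exactly the
sequential triangles of levels $1,\dots,r$, each on the round given by its
level. If $r<a$, then $f$ has an empty slot. If $a\le r<a+m$, it holds the
active pair $p_{r-a}$. If $r\ge a+m$, it holds the inactive pair $p_m$. In
all cases, round $r+1$ makes a call at $f$ exactly when the sequential run
creates a triangle of level $r+1$ there, and it is the same call. This
completes the induction. Finally, a created triangle survives the
sequential run exactly when no point encroaches on it.
\end{proof}

As in~\cite{BGSS}, a round is implemented with general-purpose primitives.

\begin{fact}[\cite{BH95,BMV92,GMV91}]
\label{fact:pram}
On a randomized CRCW PRAM, each of the following takes $O(m)$ expected work
and $O(\log^*m)$ depth whp on an input of size $m$: allocating processors
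or memory to requests of total size $m$; compacting the marked items of an
array into an array at most a constant factor longer than their number;
semisorting $m$ items with keys in $\{1,\dots,m\}$ into $O(m)$ cells, so
that items with equal keys are separated only by empty cells; preparing an
array for constant-time range-minimum queries; and running a batch of $m$
hash table operations.
\end{fact}

\begin{theorem}
\label{thm:main}
For $n>d$ points in random order, Algorithm~\ref{alg:par} computes
$\DT(V)$ on the CRCW PRAM with $O(d\log n\log^*n)$ depth whp and
$O(n\log n+n^{\lceil d/2\rceil})$ expected work.
\end{theorem}

\begin{proof}
Keep the slots in a hash table, and keep each list $E(t)$ in a subarray
that may have empty cells. On a round, allocate a processor to each cell of
the two lists at each active face, and run the in-circle tests. To avoid
duplicates, skip the points of $E(t_o)$ that encroach on $t$. Compact the
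survivors, semisort them into the new lists, and find the minimum of each
list. Then update the slots, and compact the updated faces that are now
active; no other face can be active. Lists that were read are written out
afresh along with the new ones. Thus an empty cell is scanned on at most
one later round, and is charged to the round that produced it.

We pad each batch to size at least $n$, so that failure probabilities are
small in terms of $n$. A batch has size at most $2^{O(n)}$, so a round
takes $O(\log^*n)$ depth whp. The depth bound now follows from
Lemma~\ref{lem:rounds} and Theorem~\ref{thm:depth}.\footnote{The constant
remains linear in $\kappa$. Fix the order, and measure time in units of
$O(\log^*n)$. Each of the $R=O(D)$ primitives overruns by $j$ or more units
with probability at most $n^{-j}$, whatever happened before. A total
overrun of $s=R+2\lceil\kappa\rceil$ therefore has probability at most
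$2^{R+s}n^{-s}\le n^{-\kappa}$ for $n\ge4$.}

Let $W$ be the sum of $|E(t)|+|E(t_o)|$ over all calls, which by
Lemma~\ref{lem:rounds} is the same as in the sequential run. The expected
work is $O(\Ex[W]+n\,\Ex[D])$. Theorem~\ref{thm:depth} bounds the second
term, and Lemma~\ref{lem:work} below bounds the first.
\end{proof}

\subsection*{Work Bound}

The bound on the sequential work is classical~\cite{CS89,BT93}, and BGSS
quote it. For completeness we include the standard proof by backwards
analysis.

\begin{lemma}
\label{lem:work}
For fixed $d$, $\Ex[W]=O(n\log n+n^{\lceil d/2\rceil})$.
\end{lemma}

\begin{proof}
Let $T_i=\DT(\{v_1,\dots,v_i\})$ and $L_i=\sum_{t\in T_i}|E(t)|$. A pair of
triangles at a face is used by at most one call, and we charge that call to
the iteration on which the pair appeared. The initial pairs are charged
$(d+1)n$. A pair in $T_i$ is new only if $v_i$ is one of its at most $d+2$
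corners. Given the set $\{v_1,\dots,v_i\}$, this has probability at most
$(d+2)/i$. Each triangle of $T_i$ is in $d+1$ pairs, so the expected charge
to iteration $i$ is $O(\Ex[L_i]/i)$. Note that $L_n=0$.

Let $R_i$ be the number of triangles of $T_i$ deleted by $v_{i+1}$, and let
$C_j$ be the number of triangles created by $v_j$. Since $v_{i+1}$ is
uniform among the remaining points, $\Ex[L_i]=(n-i)\,\Ex[R_i]$. For
$i\ge1$, a triangle counted by $R_i$ was created on some iteration
$j\le i$, and it is deleted only once. Hence
$\sum_{i=1}^{n-1}R_i/i\le\sum_{j=1}^nC_j/j$. Lastly, a triangle of $T_j$ is
new only if $v_j$ is one of its corners, so
$\Ex[C_j]\le\frac{d+1}{j}\Ex[|T_j|]=O(j^{\lceil d/2\rceil-1})$. Together
these give
\[
  \Ex[W]=O\Bigl(n+n\sum_{j=1}^n j^{\lceil d/2\rceil-2}\Bigr)
  =O\bigl(n\log n+n^{\lceil d/2\rceil}\bigr).\qedhere
\]
\end{proof}

\section{Conclusion}

We have derived the logarithmic dependence depth of incremental Delaunay
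triangulation from one recurrence. It rests on two properties: the last
point is unlikely to be a corner of a given triangle, and when it is, the
two predecessors of that triangle do not depend on how the other points
were ordered. Theorem~\ref{thm:moment} uses nothing else, so it applies
unchanged to any incremental algorithm whose tasks have the corresponding
properties.

\end{document}
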